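# Full dimension spectrum for continued fractions: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chousionis, Leykekhman and Urbański proved that continued fractions with digits in any infinite arithmetic progression have full dimension spectrum. Their proof is computer-assisted and relies on the solution of the Texan conjecture. We give a short proof that uses only the basic formulas for continued fractions and the definition of Hausdorff dimension. It treats all progressions at once, so it also reproves the Texan conjecture. The same method gives the other four theorems announced in their paper, without machine computation.

## 1. Introduction

For $E\subset\mathbb N=\{1,2,\dots\}$, let $J_E$ be the set of irrationals in $(0,1)$ all of whose continued fraction digits lie in $E$. Write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$. The *dimension spectrum* of $E$ is
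$$DS(E)=\{\dim J_F: F\subset E\}.$$
It always contains $0$ and $\dim J_E$. It is called *full* if it equals $[0,\dim J_E]$.

**Theorem A** ([3, Theorem 1.1]). *For all $a,d\in\mathbb N$, the progression $E=\{a,a+d,a+2d,\dots\}$ has full dimension spectrum.*

### Previous proofs

Kesseböhmer and Zhu [8] proved the case $E=\mathbb N$, which is the Texan conjecture of Hensley and of Mauldin and Urbański.

Chousionis, Leykekhman and Urbański [3] proved the general case. They use the theorem of [8], pressure estimates from [2], and a theorem of Mauldin and Urbański [11] for the interval $[0,1/2)$. They also need distortion bounds and computer-verified dimension estimates for several finite and infinite alphabets.

The simplest later argument we know is due to Chitanga, Lemmens and Nussbaum [1, Theorem 1.1]. They prove that $\{e_1<e_2<\cdots\}$ has full spectrum whenever
$$e_{k+j}\le e_ke_j\qquad(k\ge2,\ 1\le j\le k).\tag{S}$$
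This covers the primes, the powers of an integer, and progressions with $a\ge2$. It excludes every alphabet containing $1$, and so every progression with $a=1$. Their proof uses positive eigenfunctions of transfer operators, the characterisation of dimension by the leading eigenvalue, approximation by finite alphabets [10], and a perturbation estimate originating in [4].

### What is new

The contribution of this paper is the proof of Theorem A in Sections 2–4. It covers all $a$ and $d$ by one argument. It invokes none of the results above and uses no transfer operator, pressure function or numerical approximation of a dimension. We know of no earlier computer-free proof covering all progressions.

Three observations make this possible.

1. A continued fraction denominator is affine in each digit, with nonnegative coefficients. One digit can therefore be exchanged for larger ones, word by word, with no distortion constant.
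2. The greedy construction can be run directly on sums over denominators. No continuity property of dimension is then needed.
3. In a progression, only the second digit needs separate attention, and the four words of length two settle it.

Section 5 obtains Theorems 1.2–1.5 of [3] from the same argument, in the following form.

**Theorem B.**

(i) *Every alphabet satisfying* (S) *has full spectrum. In particular, so do the primes and $\{\lambda,\lambda^2,\dots\}$ for every integer $\lambda\ge2$.*

(ii) *The squares have full spectrum.*

(iii) *Let $E=\{2\cdot100^{n-1}:n\ge1\}$, $h=\dim J_E$ and $s_*=\log2/(2\log100)$. Then $s_*<h$ and $[0,s_*]\subset DS(E)$. The set $DS(E)\cap[s_*,h]$ is nowhere dense and has Lebesgue measure zero.*

The statement of (i) is from [1], and that of (ii) is from [3]. For the primes we quote a classical inequality of Ishikawa, as [1] does. Part (iii) sharpens [3, Theorem 1.5], whose proof gives an interval up to about $0.059$ and nowhere density from about $0.129$. Here the transition is located exactly, at $s_*\approx0.075$. The analogous initial interval for $\{1,\lambda,\lambda^2,\dots\}$ appears in [1, Theorem 1.4].

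**Borrowed ideas.** Choosing digits greedily, and comparing a rejected digit with all later ones, is the strategy of [8]. It parallels Kakeya's argument for subsums of a series. Lemma 2 below is an elementary counterpart of the operator comparison in [1]. Sums over denominators go back to Good [6]. Lemma 1 is a standard form of Bowen's formula, which we prove by the usual mass distribution argument [5, Chapter 9].

## 2. Sums over denominators

For a word $w=a_1\dots a_n$ of positive integers, let $q(w)=q_n$, where
$$q_{-1}=0,\qquad q_0=1,\qquad q_i=a_iq_{i-1}+q_{i-2}.$$
Thus $q(w)$ is a polynomial with nonnegative coefficients, of degree one in each digit. Since $q_i\ge2q_{i-2}$, we have $q(w)^2\ge2^{n-1}$.

The map of $[0,1]$ that prepends $w$ to an expansion is
$$\phi_w(x)=[0;a_1,\dots,a_{n-1},a_n+x]=\frac{p+p'x}{q+q'x},$$
where $p/q$ and $p'/q'$ are the last two convergents of $[0;a_1,\dots,a_n]$. Here $q=q(w)$, $0\le p,q'\le q$ and $|pq'-p'q|=1$; see [9]. Differentiating gives
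$$(2q(w))^{-2}\le|\phi_w'(x)|\le q(w)^{-2}.\tag{1}$$
Composing gives $q(uv)=q(u)q(v)+q'(u)p(v)$, so
$$q(u)q(v)\le q(uv)\le2q(u)q(v).\tag{2}$$

For $A\subset\mathbb N$ and $s>0$, put
$$Z_n(A)=Z_n(A,s)=\sum_{w\in A^n}q(w)^{-2s}\in[0,\infty].$$
Call $A$ **heavy** (at $s$) if $Z_n(A)\ge1$ for all $n\ge1$, and **light** otherwise. Supersets of heavy sets are heavy. The empty set is light, and so is every singleton, since $Z_2(\{a\})=(a^2+1)^{-2s}<1$.

For $s\le1$, cutting words into equal blocks and applying (2) gives
$$(Z_n(A)/4)^m\le Z_{mn}(A)\le Z_m(A)^n.$$
If $A$ is light, we may choose $m$ with $Z_m(A)<1$. Hence
$$A\text{ light at }s\le1\quad\Longrightarrow\quad Z_n(A)\le4\ \text{ for all }n.\tag{3}$$

**Lemma 1.** *Let $A\subset\mathbb N$ and $s>0$.*

(a) *If $\sup_nZ_n(A)<\infty$, then $\dim J_A\le s$.*

(b) *If $A$ is heavy, then $\dim J_A\ge s$.*

*Proof.* (a) The intervals $\phi_w([0,1])$, $w\in A^n$, cover $J_A$. By (1), their lengths are at most $2^{1-n}$, and the $s$-th powers of their lengths sum to at most $Z_n(A)$.

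(b) Let $0<r<s$ and put $c_w=(2q(w))^{-2}$. Then
$$\sum_{w\in A^n}c_w^r\ge4^{-r}\,2^{(n-1)(s-r)}Z_n(A)\longrightarrow\infty.$$
So for some $n$ there are a finite set $W\subset A^n$ and a probability vector $(\pi_w)_{w\in W}$ with $\pi_w\le c_w^r<1$.

Let $K\subset J_A$ be the compact set of numbers whose expansions are concatenations of blocks from $W$. Choosing the blocks independently with law $\pi$ defines a probability measure $\mu$ on $K$ without atoms. The finitely many compact pieces $\phi_w(K)$, $w\in W$, are disjoint by uniqueness of expansions. Their mutual distances are therefore at least some $\delta>0$.

Let $U\subset K$ have at least two points, and let $w_1,\dots,w_k$, with $k\ge0$, be the longest initial string of blocks shared by all its points. Then $U$ contains the images under $\phi_{w_1}\circ\dots\circ\phi_{w_k}$ of two points in different pieces. By (1), $\operatorname{diam}U\ge\delta c_{w_1}\cdots c_{w_k}$. Regarding $\mu$ as an outer measure, we obtain
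$$\mu(U)\le\pi_{w_1}\cdots\pi_{w_k}\le(\operatorname{diam}U/\delta)^r.$$
Every countable cover $(U_i)$ of $K$ thus has $\sum_i(\operatorname{diam}U_i)^r\ge\delta^r$. So $\dim J_A\ge r$, and we let $r\uparrow s$. ∎

## 3. Exchanging digits

**Lemma 2.** *Let $A$, $\{b\}$ and $T$ be disjoint subsets of $\mathbb N$, with every element of $T$ larger than $b$. If $\sum_{e\in T}(b/e)^{2s}\ge1$, then*
$$Z_n(A\cup T)\ge Z_n(A\cup\{b\})\qquad\text{for all }n.$$

*Proof.* For fixed words $u,v$ and a variable digit $x$, we have $q(uxv)=\alpha x+\beta$ with $\alpha,\beta\ge0$. So replacing one occurrence of $b$ by a digit $e>b$ multiplies $q$ by at most $e/b$.

Take $w\in(A\cup\{b\})^n$ with $m$ occurrences of $b$, and replace each occurrence by an element of $T$ in all possible ways. The resulting words contribute at least
$$q(w)^{-2s}\Big(\sum_{e\in T}(b/e)^{2s}\Big)^m\ge q(w)^{-2s}$$
to $Z_n(A\cup T)$. Each word of $(A\cup T)^n$ arises from exactly one $w$. Summing over $w$ proves the lemma. ∎

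Write $E_{\le b}=\{e\in E:e\le b\}$, and define $E_{<b}$ and $E_{>b}$ similarly.

**Proposition 3.** *Let $E\subset\mathbb N$ and $0<s<\dim J_E$. Suppose that*
$$R(b):=\sum_{e\in E_{>b}}(b/e)^{2s}\ge1$$
*for every $b\in E$ such that $E_{\le b}$ is heavy. Then $s\in DS(E)$.*

*Proof.* Note that $s<1$. Go through $E$ in increasing order. Reject a digit if, together with the digits already kept, it forms a heavy set. Otherwise keep it. Let $F$ be the set of kept digits.

Every $F_{\le k}$ is light, so (3) gives $Z_n(F)=\sup_kZ_n(F_{\le k})\le4$ for all $n$. By Lemma 1(a), $\dim J_F\le s$. In particular $F\ne E$, so some digit is rejected. By Lemma 1(b), it remains to show that $F$ is heavy.

*Suppose infinitely many digits are rejected.* Fix $n$. For each rejected $b$, the set $F\cup\{b\}$ is heavy. To bound the contribution of the words containing $b$, use $q(a_1\dots a_n)\ge a_1\cdots a_n$ and $Z_1(F\cup\{b\})\le5$. This gives
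$$1\le Z_n(F\cup\{b\})\le Z_n(F)+n\,5^{n-1}b^{-2s}.$$
Letting $b\to\infty$ through rejected digits gives $Z_n(F)\ge1$.

*Suppose there is a last rejected digit $b$.* Then $F=F_{<b}\cup E_{>b}$, and $F_{<b}\cup\{b\}$ is heavy. Its superset $E_{\le b}$ is also heavy, so $R(b)\ge1$. By Lemma 2,
$$Z_n(F)\ge Z_n(F_{<b}\cup\{b\})\ge1\qquad\text{for all }n.\qquad∎$$

## 4. Proof of Theorem A

Let $0<s<\dim J_E$. Since $s\le1$, for integers $1\le k\le M$ we have
$$\sum_{m\ge M}(k/m)^{2s}\ge k^2\int_M^\infty\frac{dx}{x^2}=\frac{k^2}{M}.\tag{4}$$

Let $b=a+kd$ be such that $E_{\le b}$ is heavy. Singletons are light, so $k\ge1$. Since $b\ge kd$, we have $b/(b+jd)\ge k/(k+j)$ for all $j\ge1$. Hence
$$R(b)\ge\sum_{m\ge k+1}(k/m)^{2s}.$$

If $k\ge2$, then (4) gives $R(b)\ge k^2/(k+1)>1$.

If $k=1$, then $\{a,a+d\}$ is heavy. By (4), $\sum_{m\ge6}(3/m)^{2s}\ge9/6$, so $\sum_{m\ge6}m^{-2s}\ge3^{-2s}$. Therefore
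$$R(b)\ge\sum_{m\ge2}m^{-2s}\ge2^{-2s}+2\cdot3^{-2s}+5^{-2s}\ge Z_2(\{a,a+d\})\ge1.$$
The third inequality holds because the word with digits $x,y$ has denominator $xy+1$, so the four denominators are at least $2,3,3,5$.

Proposition 3 now gives $s\in DS(E)$. ∎

## 5. Proof of Theorem B

In parts (i) and (ii), we fix $0<s<\dim J_E$ and a digit $b$ with $E_{\le b}$ heavy. By Proposition 3, it suffices to show that $R(b)\ge1$. As before, $b$ is not the first digit.

### (i) Condition (S), primes and powers

Let $b=e_k$ with $k\ge2$. By (S),
$$R(b)\ge\sum_{j=1}^k(e_k/e_{k+j})^{2s}\ge\sum_{j=1}^ke_j^{-2s}=Z_1(E_{\le b})\ge1.$$
The powers $e_k=\lambda^k$ satisfy (S) with equality. The primes $p_1<p_2<\cdots$ satisfy it by Ishikawa's inequality [7, Satz III], which states that $p_{k+j}<p_kp_j$ for all $j,k\ge1$. ∎

### (ii) Squares

We have $\zeta(3)<1+\frac18+\int_2^\infty x^{-3}\,dx=\frac54$. Hence
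$$Z_2(E,\tfrac34)=\sum_{i,j\ge1}(i^2j^2+1)^{-3/2}\le2^{-3/2}+\zeta(3)^2-1<\tfrac38+\tfrac9{16}<1.$$
Since $E$ is heavy at $s$, it follows that $s<3/4$.

Write $b=k^2$, so that $R(b)=\sum_{j\ge1}(1+j/k)^{-4s}$. If $k\ge3$, the trapezoid inequality for the convex function $x^{-3}$ gives
$$R(b)\ge27\sum_{m\ge4}m^{-3}\ge27\Big(\frac1{2\cdot4^3}+\int_4^\infty\frac{dx}{x^3}\Big)=\frac{135}{128}>1.$$

If $k=2$, then $\{1,4\}$ is heavy at $s$. Since $Z_2(\{1,4\},\frac12)=\frac12+\frac25+\frac1{17}<1$, we have $s<1/2$. Thus $R(b)\ge\sum_{m\ge3}(2/m)^2\ge4/3$. ∎

### (iii) The alphabet $e_n=2\cdot100^{n-1}$

*Bounds for $h$.* The recurrence for $q$ gives $\prod a_i\le q(a_1\dots a_n)\le\prod(a_i+1)$, so
$$\Big(\sum_{e\in E}(e+1)^{-2s}\Big)^n\le Z_n(E,s)\le\Big(\sum_{e\in E}e^{-2s}\Big)^n.$$
At $s=1/2$, the sum on the right is $50/99$. At $s=s_*$, the sum on the left exceeds $\sum_{j\ge1}2^{-j}=1$, because $e_j+1<100^j$ and $100^{2s_*}=2$. By continuity it still exceeds $1$ for slightly larger $s$. Lemma 1 gives $s_*<h\le1/2$.

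*The interval.* For $0<s\le s_*$ and every $b\in E$, we have $R(b)=\sum_{j\ge1}100^{-2sj}\ge1$. By Proposition 3, $[0,s_*]\subset DS(E)$.

*The rest of the spectrum.* Fix $\sigma\in(s_*,h)$ and put $\tau_N=\sum_{j>N}e_j^{-2\sigma}$. Since $100^{2\sigma}>2$, we have $2^N\tau_N\to0$.

Let $F\subset E$ satisfy $\dim J_F\ge\sigma$. Put $A=F\cap\{e_1,\dots,e_N\}$ and $\alpha_A=\max\{\sigma,\dim J_A\}$. We claim that
$$\alpha_A\le\dim J_F\le\alpha_A+4\tau_N.\tag{5}$$

The first inequality is clear. For the second, take $s\in(\alpha_A,1]$. By Lemma 1(b), $A$ is light at $s$. So (3) gives $Z_k(A,s)\le4$ for all $k\ge0$, where $Z_0=1$. A word of $F^n$ with $m$ digits outside $A$ is cut by those digits into $m+1$ possibly empty words over $A$. The first inequality in (2) therefore gives
$$Z_n(F,s)\le\sum_{m=0}^n\binom nm4^{m+1}\tau_N^m=4(1+4\tau_N)^n.$$
All digits are at least $2$, so $q(w)^2\ge4^n$ for $w\in F^n$. Since $1+x\le4^x$ for $x\ge0$,
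$$Z_n(F,s+4\tau_N)\le4^{-4\tau_Nn}Z_n(F,s)\le4.$$
By Lemma 1(a), $\dim J_F\le s+4\tau_N$. Letting $s\downarrow\alpha_A$ proves (5).

There are at most $2^N$ possible sets $A$. So $DS(E)\cap[s_*,h]$ is covered by $[s_*,\sigma]$ together with $2^N$ closed intervals of length $4\tau_N$, and the same is true of its closure. Letting $N\to\infty$ and then $\sigma\downarrow s_*$ shows that this closure has Lebesgue measure zero. In particular, it contains no interval. ∎

## References

1. P. Chitanga, B. Lemmens and R. Nussbaum, *On the structure of the dimension spectrum for continued fraction expansions*, arXiv:2504.20878 (2025).
2. V. Chousionis, D. Leykekhman and M. Urbański, *The dimension spectrum of conformal graph directed Markov systems*, Selecta Math. 25 (2019); arXiv:1802.01125.
3. V. Chousionis, D. Leykekhman and M. Urbański, *On the dimension spectrum of infinite subsystems of continued fractions*, Trans. Amer. Math. Soc. 373 (2020), 1009–1042; arXiv:1805.11904. Theorem numbers refer to the arXiv version.
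4. T. Das and D. Simmons, *On the dimension spectra of infinite conformal iterated function systems*, J. Fractal Geom. 9 (2022), 73–87.
5. K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, Wiley, 1990.
6. I. J. Good, *The fractional dimensional theory of continued fractions*, Proc. Cambridge Philos. Soc. 37 (1941), 199–228.
7. H. Ishikawa, *Über die Verteilung der Primzahlen*, Sci. Rep. Tokyo Bunrika Daigaku, Sect. A, 2 (1934), 27–40.
8. M. Kesseböhmer and S. Zhu, *Dimension sets for infinite IFSs: the Texan conjecture*, J. Number Theory 116 (2006), 230–246.
9. A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.
10. R. D. Mauldin and M. Urbański, *Dimensions and measures in infinite iterated function systems*, Proc. London Math. Soc. (3) 73 (1996), 105–154.
11. R. D. Mauldin and M. Urbański, *Conformal iterated function systems with applications to the geometry of continued fractions*, Trans. Amer. Math. Soc. 351 (1999), 4995–5025.
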